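\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fct}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\smm}[1]{\left({\begin{smallmatrix}#1\end{smallmatrix}}\right)}
\newcommand{\im}{\preccurlyeq}
\newcommand{\Av}[1]{Av_{\im}(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Line complexity of matrices avoiding interval minors:\\
the exact bound and finite sets of patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 01-matrix is a critical avoider of a pattern $P$ if it is maximal among the
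matrices of its size that avoid $P$ as an interval minor. Jel\'inek and
Ku\v{c}era proved that the rows of critical avoiders of $P$ have a bounded
number of runs of zeros exactly when $P$ contains no rotation of the
permutation matrix of $231$. We find the optimal bound: for $k\times\ell$
patterns with $k\ge2$ and $\ell\ge3$, it equals
$\ell+\max\{k-1,\lfloor(\ell-2)^2/2\rfloor\}$.

We also extend their dichotomy to every finite set of forbidden patterns. The
largest number of runs is either bounded or linear in the size of the matrix,
and a finite criterion tells the two cases apart. Recognising the bounded case
is NP-hard already for three patterns, and the dichotomy fails for infinite
sets of patterns.
\end{abstract}

\section{Introduction}
All matrices in this paper are \emph{binary}, i.e., their entries are 0 or~1.
The classical extremal problem for such matrices asks how many 1-entries a
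matrix can have if it avoids a given pattern as a submatrix; see F\"uredi and
Hajnal~\cite{fh}, and Marcus and Tardos~\cite{mt}. A more recent line of work
concerns the \emph{saturated} avoiders, to which no 1-entry can be added.
Fulek and Keszegh~\cite{fk} showed that the least number of 1-entries in a
saturated $n\times n$ avoider is either bounded or linear in~$n$, and
Berendsohn~\cite{ber} decided between the two cases for permutation patterns.

We work with a different containment relation, introduced by Fox~\cite{fox}. A
pattern is an \emph{interval minor} of $M$ if it can be obtained from $M$ by
merging adjacent rows, merging adjacent columns, and erasing 1-entries. The
relation is implicit in the pattern matching algorithm of Guillemot and
Marx~\cite{gm}, and its extremal function was studied by Mohar et
al.~\cite{mohar}. From now on, `contains' and `avoids' refer to interval
minors, and saturated avoiders are called \emph{critical}. The critical
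avoiders of one-row patterns and of some small two-row patterns are described
in~\cite{thesis}.

Jel\'inek and Ku\v{c}era~\cite{jk} measured the \emph{row-complexity} of a
matrix, which is the largest number of maximal runs of 0-entries in one of its
rows. Let $\cQ$ consist of the patterns\footnote{Dots stand for 1-entries and
blanks for 0-entries.}
\[
Q_1=\smm{ &\bullet& \\\bullet& & \\ & &\bullet},\quad
Q_2=\smm{ &\bullet& \\ & &\bullet\\\bullet& & },\quad
Q_3=\smm{\bullet& & \\ & &\bullet\\ &\bullet& },\quad
Q_4=\smm{ & &\bullet\\\bullet& & \\ &\bullet& }.
\]
Their main theorem says that the critical avoiders of $P$ have bounded
row-complexity if $P$ avoids~$\cQ$, and that otherwise the row-complexity can
be linear in the size of the matrix. For a $k\times\ell$ pattern, adding up
the estimates in their proofs gives a bound of order $\ell^3+k\ell$. They asked
for the optimal bound and a pattern attaining it \cite[Problem~4.6]{jk}, and
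for a characterisation of boundedness when a set of patterns is forbidden, at
least if the set is finite \cite[Problem~4.4]{jk}. We know of no later progress
on either question.

We answer the first question completely. For $k\ge2$ and $\ell\ge3$, the
optimal bound is
\[
\ell+\max\left\{k-1,\ \left\lfloor\frac{(\ell-2)^2}{2}\right\rfloor\right\}.
\]
Only patterns with exactly two nonempty rows can exceed $k+\ell-1$.

We answer the second question for all finite sets~$\cF$. We show that the
row-complexity is unbounded if and only if $\cF$ is avoided by one of finitely
many explicit matrices, each obtained by repeating a small template, and that
in this case it grows linearly. Thus boundedness is decidable. In contrast to
the case of one pattern, it is NP-hard to recognise when $|\cF|=3$. Finiteness
cannot be dropped: with infinitely many patterns, the row-complexity may tend
to infinity arbitrarily slowly.

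Section~\ref{sec-prelims} fixes the terminology. Section~\ref{sec-single}
proves the exact bound, and Section~\ref{sec-sets} treats sets of patterns. In
Section~\ref{sec-further}, we answer one more question from~\cite{jk}, on
inserting empty lines, and list some open problems.

\section{Preliminaries}\label{sec-prelims}

\paragraph{Basic notation.}
We write $[a,b]$ for $\{a,\dotsc,b\}$ and $[b]$ for $[1,b]$; half-open
intervals have the usual meaning. Rows are numbered from the top, and a
\emph{line} is a row or a column. The set of 1-entries of $M$ is $\supp(M)$. A
matrix \emph{dominates} $M$ if it has the same size and its support includes
$\supp(M)$. For a 0-entry $f$, the matrix $M\Delta f$ arises from $M$ by
changing $f$ to~1. By $A\oplus B$ we denote the block-diagonal matrix with $A$
at the top left and $B$ at the bottom right. The $k\times k$ identity matrix is
$D_k$, and $R_k$ is a single row of $k$ 1-entries.

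\paragraph{Interval minors.}
To \emph{contract} consecutive parallel lines is to replace them by their
entrywise maximum. We write $P\im M$ if some sequence of contractions turns $M$
into a matrix dominating~$P$. This relation is transitive, and it holds
whenever $P$ is a submatrix of~$M$.

Let $P$ have size $k\times\ell$. A \emph{partition} of $M$ divides all its rows
into nonempty intervals $Y_1<\dotsb<Y_k$ and all its columns into nonempty
intervals $X_1<\dotsb<X_\ell$, called \emph{blocks}. It \emph{realises} the
entry $(a,b)$ of $P$ if $M$ has a 1-entry in $Y_a\times X_b$; any such 1-entry
is an \emph{image} of $(a,b)$. Clearly, $P\im M$ if and only if some partition
realises all the 1-entries of~$P$.

\paragraph{Minor-closed classes.}
A \emph{class} is a set of matrices closed under taking interval minors. The
matrices avoiding every pattern of a set $\cF$ form the class $\Av{\cF}$, and
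every class has this form. A 0-entry $f$ of a matrix $M\in\cC$ is
\emph{critical} if $M\Delta f\notin\cC$, and $M$ is \emph{critical} if all its
0-entries are. A \emph{0-run} is a maximal interval of 0-entries in a row. We
let $r(\cC)$ be the supremum of the row-complexities of the critical matrices
of~$\cC$, and we call $\cC$ \emph{row-bounded} if $r(\cC)$ is finite. A class
is \emph{bounded} if both it and its transpose are row-bounded.

\begin{obs}\label{obs-fill}
If a row of $M\in\cC$ has $N$ 0-runs that each contain a critical 0-entry, then
$\cC$ has a critical matrix of the same size with row-complexity at least~$N$.
\end{obs}
Indeed, a critical matrix dominating $M$ retains these $N$ 0-entries as well as
the 1-entries between them.

\paragraph{Witnesses.}
Let $M$ avoid $P$, and fix a row $\rho$ of~$M$. By a \emph{one} we mean a
column in which row $\rho$ has a 1-entry, and by a \emph{run} we mean a 0-run
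of row $\rho$, viewed as an interval of columns. A run $z$ is \emph{critical
for} a 1-entry $e=(a,b)$ of $P$ if some partition with $\rho\in Y_a$ and
$X_b\subseteq z$ realises all the 1-entries of $P$ other than~$e$. Such a
partition is a \emph{witness} for~$z$.

Suppose that $P\im M\Delta f$ for an entry $f$ of a run~$z$. In a partition of
$M\Delta f$ realising $P$, the entry $f$ must be the only image of some 1-entry
$(a,b)$. Then $X_b$ contains no one, so $X_b\subseteq z$. Hence, in a critical
matrix of $\Av{\cF}$, every run is critical for a 1-entry of a pattern
from~$\cF$.

\section{Line complexity for a single pattern}\label{sec-single}

By \cite[Theorem~3.1]{jk}, the class $\Av{P}$ is row-bounded exactly when $P$
avoids~$\cQ$. Our first main result makes this quantitative.

\begin{thm}\label{thm-exact}
Let $k\ge2$ and $\ell\ge3$. The maximum of $r(\Av{P})$ over all $k\times\ell$
patterns $P$ avoiding $\cQ$ is
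\[
\ell+\max\left\{k-1,\ \lfloor(\ell-2)^2/2\rfloor\right\}.
\]
Moreover, such a pattern satisfies $r(\Av{P})\le k+\ell-1$ unless it has
exactly two nonempty rows.
\end{thm}

Transposition gives the corresponding result for columns. If $k=1$ or
$\ell\le2$, the maximum is~$\ell$. The upper bound then follows from
Lemma~\ref{lem-edge} below. For the lower bound, take the pattern whose support
is its first row, and the $k$-row matrix whose only nonempty row, if any, is
its first row $0101\dotsm0$ of length $2\ell-1$.

We give the two extremal constructions in Subsection~\ref{ssec-lower} and the
matching upper bounds in Subsection~\ref{ssec-upper}.

\subsection{Patterns of large complexity}\label{ssec-lower}

\begin{prop}\label{pro-walk}
Let $k\ge2$ and $\ell\ge3$, and let $P$ be the $k\times\ell$ pattern with
support $\{(1,1)\}\cup([k]\times\{2\})\cup(\{k\}\times[2,\ell])$. Then $P$
avoids $\cQ$ and $r(\Av{P})\ge k+\ell-1$.
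\end{prop}
\begin{proof}
No 1-entry of $P$ is strictly above and strictly to the right of another, so
$P$ avoids~$\cQ$.

For $i\in[k]$, form a matrix $G_i$ with $2k-1$ rows and $\ell$ columns by
placing $P$ in the rows $[k-i+1,2k-i]$ and erasing its entry $(i,2)$. The
erased entry lies in row~$k$. In $G_k$, insert an empty column after each of
the last $\ell-2$ columns. Let $u$ be a column whose only 1-entry is in
row~$k$. The matrix $M$ consists of an empty column followed by
$G_1,u,G_2,u,\dotsc,u,G_k$.

Row $k$ of $M$ has $k+\ell-1$ runs: the first column, one run through each
erased entry, and the $\ell-2$ inserted columns. Restoring an erased entry
creates~$P$. So does changing the entry of row $k$ in the first column, as we
see by contracting the first two columns of~$G_1$. So does changing it in an
inserted column, as we see by contracting the second and third columns
of~$G_k$. By Observation~\ref{obs-fill}, it remains to show that $M$
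avoids~$P$.

Suppose that a partition realises $P$, and let $x$ be an image of $(1,1)$. The
images of $(k,2),\dotsc,(k,\ell)$ lie in distinct columns to the right of $x$
and at least $k-1$ rows below it. Hence $x$ is not in a column~$u$. If $x$ is
in $G_i$, then it lies in row $k-i+1$, and those $\ell-1$ images lie in row
$2k-i$ of~$G_i$. This is impossible for $i=k$, where that row has only $\ell-2$
1-entries. For $i<k$, it forces $X_2$ to be the second column of $G_i$, and it
forces $k-i+a\in Y_a$ for all $a\in[k]$. But then $(i,2)$ is not realised.
\end{proof}

\begin{prop}\label{pro-quad}
For $k\ge2$ and $\ell\ge4$, there is a $k\times\ell$ pattern $P$ with two
nonempty rows such that $r(\Av{P})\ge\ell+\lfloor(\ell-2)^2/2\rfloor$.
\end{prop}
\begin{proof}
We may assume $k=2$, since we can append $k-2$ empty rows both to the pattern
and to the matrix constructed below. Write $\mathsf t$ for the column
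$\binom10$ and $\mathsf b$ for the column $\binom01$. For $p,q\ge1$ with
$p+q=\ell-2$, let
\[
P=P_{p,q}=\mathsf t\,\mathsf b^{\,p}\,\mathsf t^{\,q}\,\mathsf b .
\]
In this proof, rows are indexed by integers of both signs.

Define a matrix $H_{p,q}$ with rows $[-q-1,0]$ as follows. Start with columns
$a_1,\dotsc,a_{2q+2}$, where for $i\in[q+1]$,
\begin{itemize}
\item the 1-entries of $a_i$ are in rows $-i$ and $0$, and
\item the 1-entries of $a_{q+1+i}$ are in rows $-q-1$ and $1-i$.
\end{itemize}
After each of $a_1,\dotsc,a_{q+1}$, insert a \emph{gap}, formed by $p$ empty
columns alternating with $p-1$ columns whose only 1-entry is in row~0. Row 0 of
$H_{p,q}$ begins with a 1-entry and has $(q+1)p+1$ runs, namely $p$ in each gap
and one starting at~$a_{q+3}$.

The matrix $M$ has rows $[-q-1,p+1]$. Its right part is $H_{p,q}$. Its left
part is $H_{q,p}$ rotated by 180 degrees, placed in the rows $[0,p+1]$. All
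other entries are~0. The rotation turns $P_{q,p}$ into $P_{p,q}$, so the two
parts play symmetric roles.

Consider a partition with $Y_1=[-q-1,-i]$ for some $i\in[q+1]$. The columns
with a 1-entry in $Y_1$ are $a_i,\dotsc,a_{2q+2}$, and the last column with a
1-entry in $Y_2$ is $a_{q+1+i}$. Let us try to realise $P$ from left to right.
The first $\mathsf t$ is realised no earlier than at~$a_i$. The factor
$\mathsf b^p$ then ends no earlier than at $a_{i+1}$, and $\mathsf t^q$ no
earlier than at $a_{q+1+i}$. No column is left for the last $\mathsf b$. The
partitions with $0\in Y_1$ are symmetric, so $M$ avoids~$P$.

Now change a 0-entry of row 0 in the gap after~$a_i$. With the same $Y_1$, the
column $a_i$, the gap, the columns $a_{i+1},\dotsc,a_{i+q}$ and the column
$a_{q+1+i}$ realise~$P$. If instead we change the entry of row 0 in $a_{q+3}$,
it supplies the missing last $\mathsf b$ for $i=1$. By symmetry, each of the
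$(q+1)p+(p+1)q+2=2pq+\ell$ runs of row 0 of $M$ contains a critical 0-entry.
For $|p-q|\le1$, we have $2pq=\lfloor(\ell-2)^2/2\rfloor$.
\end{proof}

\subsection{Upper bounds}\label{ssec-upper}

Throughout this subsection, $P$ is a $k\times\ell$ pattern, $M$ avoids $P$, and
$\rho$ is a fixed row of~$M$. We use the following description of the patterns
avoiding~$\cQ$.

\begin{fct}[{\cite[Proposition~2.3 and Lemma~3.17]{jk}}]\label{fct-types}
Let $P$ avoid~$\cQ$. After possibly reversing the order of rows or of columns,
$\supp(P)$ is a subset of one of these sets:
\begin{itemize}
\item[(a)] two rows;
\item[(b)] two columns;
\item[(c)] one row and one column;
\item[(d)] a walk from $(1,1)$ to $(k,\ell)$ with unit steps down and to the
right;
\item[(e)] $(\{a\}\times[c,c'])\cup(\{a_1,a_2\}\times\{c,c'\})$, with
$a_1<a<a_2$ and $c<c'$;
\item[(f)] $(\{a\}\times[c,c'])\cup(\{a'\}\times[c])\cup([a]\times\{c'\})
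\cup\{(a',c')\}$, with $a<a'$ and $c<c'$;
\item[(g)] $([a_1,a_2]\times\{b\})\cup(\{a_1,a_2\}\times\{c,c'\})$, with
$a_1<a_2$ and $c<b<c'$;
\item[(h)] $([a_1,a_2]\times\{b\})\cup(\{a_2\}\times[b])\cup
([a_1]\times\{c'\})\cup\{(a_2,c')\}$, with $a_1<a_2$ and $b<c'$.
\end{itemize}
\end{fct}

\paragraph{Two criteria.}
The first criterion is essentially \cite[Lemma~3.8]{jk}. We will also use its
mirror image.

\begin{lemma}\label{lem-edge}
Let $(a,b)$ be a 1-entry of $P$, and suppose that all the 1-entries in the
first $b-1$ columns of $P$ are in row~$a$. Then every run critical for $(a,b)$
is among the first $b$ runs.
\end{lemma}
\begin{proof}
Otherwise, there are ones $g_1<\dotsb<g_b$ to the left of the run. Modify its
witness so that $X_j$ ends at $g_j$ for each $j<b$, while the right end of
$X_b$ stays in place. The new partition realises~$P$.
\end{proof}

The second criterion splices two witnesses, as in \cite[Lemmas~3.10
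and~3.11]{jk}. Unlike those lemmas, it counts the runs for a whole interval of
entries at once, and it permits further 1-entries in the same row.

Fix a row $a$ of $P$ and columns $c_1\le c_2$. A 1-entry of $P$ outside row $a$
is \emph{relevant}, unless $c_1=c_2$ and the entry lies in this column. A set
of 1-entries is \emph{tame} if it lies in the columns $[1,c_1]$, or in the
columns $[c_2,\ell]$, or in a single row. A witness is \emph{flat} if $X_j$
contains a one for every 1-entry $(a,j)$ of $P$ with $j\notin[c_1,c_2]$. If
there is no such 1-entry, every witness is flat.

\begin{lemma}\label{lem-splice}
Suppose that the columns strictly between $c_1$ and $c_2$ have no 1-entries
outside row~$a$. Suppose also that the relevant entries above row $a$ form a
tame set, and so do those below it. Then at most $c_2-c_1+1$ runs have a flat
witness for an entry of $\{a\}\times[c_1,c_2]$.
\end{lemma}
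\begin{proof}
Assume that there are more such runs. Let $(Y,X)$ and $(Y',X')$ be flat
witnesses of the leftmost and the rightmost of them. Between these two runs,
there are ones $g_{c_1}<g_{c_1+1}<\dotsb<g_{c_2}$. The block $X_{c_1}$ is to
the left of all of them, and $X'_{c_2}$ is to the right.

We build a new partition $(Y'',X'')$. Put $X''_j=X_j$ for $j<c_1$ and
$X''_j=X'_j$ for $j>c_2$. Divide the remaining columns so that $g_j\in X''_j$
for $j\in[c_1,c_2]$. Then $X_j\subseteq X''_j$ for $j\le c_1$, and
$X'_j\subseteq X''_j$ for $j\ge c_2$.

Next, we choose $Y''_1,\dotsc,Y''_{a-1}$. If the relevant entries above row $a$
are in the columns $[1,c_1]$, we take these blocks from~$Y$. If they are in the
columns $[c_2,\ell]$, we take the blocks from~$Y'$. Otherwise they are in a
single row $a_1$, and we let $Y''_{a_1}$ be the smallest interval containing
$Y_{a_1}\cup Y'_{a_1}$. The blocks above it are taken from the witness whose
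$a_1$-th block starts higher. The blocks with indices strictly between $a_1$
and $a$ are taken from the witness whose $a_1$-th block ends lower.

In each case, the chosen blocks lie above row $\rho$ and realise the relevant
entries above row~$a$. They also realise the irrelevant ones, because for
$c_1=c_2$ the block $X''_{c_1}$ contains both $X_{c_1}$ and $X'_{c_1}$.

Choose $Y''_{a+1},\dotsc,Y''_k$ symmetrically, and let $Y''_a$ consist of the
remaining rows, which include~$\rho$. The 1-entries of row $a$ are realised in
row $\rho$, by the ones $g_j$ or by flatness. Thus $P\im M$, a contradiction.
\end{proof}

\paragraph{Patterns with a linear bound.}

\begin{prop}\label{pro-linear}
If $P$ avoids $\cQ$ and does not have exactly two nonempty rows, then
$r(\Av{P})\le k+\ell-1$.
\end{prop}
\begin{proof}
We count the runs that are critical for some 1-entry of~$P$, going through the
cases of Fact~\ref{fct-types}. A pattern with at most one nonempty row falls
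under (c), so we may skip~(a).

In case (b), let the columns be $c<c'$. By Lemma~\ref{lem-edge}, every critical
run is among the first $c$ or the last $\ell-c'+1$ runs. This gives at most
$\ell$ runs.

In case (c), let $b$ be the column. By Lemma~\ref{lem-edge}, the runs critical
for entries of the covering row are among the first $b$ or the last $\ell-b$
runs. Each of the other $k-1$ rows contributes at most one run, by
Lemma~\ref{lem-splice} with $c_1=c_2=b$.

In case (d), apply Lemma~\ref{lem-splice} to each row, with $[c_1,c_2]$ being
the columns that the walk visits in this row. The bounds add up to the number
of entries of the walk, which is $k+\ell-1$.

In cases (e) and (f), we may assume $k\ge3$, since otherwise (a) applies. By
Lemma~\ref{lem-edge}, the runs critical for entries outside row $a$ are among
the first $c$ or the last $\ell-c'+1$ runs. By Lemma~\ref{lem-splice}, row $a$
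contributes at most $c'-c+1$ runs. The total is $\ell+2\le k+\ell-1$.

In case (g), set aside the first $b-1$ and the last $\ell-b$ runs. By
Lemma~\ref{lem-edge}, any other critical run is critical for an entry $(a,b)$.
It has at least $b-1$ ones to its left. In its witness, shrink the blocks $X_j$
with $j<b$ and $j\ne c$ to single columns, and let $X_c$ take all the other
columns to the left of~$X_b$. This enlarges $X_c$, so we still have a witness.
Only $b-2$ columns to the left of $X_b$ are outside $X_c$, so $X_c$ contains a
one. The same change on the right makes the witness flat with respect to
$c_1=c_2=b$. By Lemma~\ref{lem-splice}, each row $a$ contributes at most one
such run, and the total is at most $(\ell-1)+k$.

In case (h), set aside the first $b$ and the last $\ell-b$ runs. By
Lemma~\ref{lem-edge}, any other critical run is critical for an entry $(a,b)$
with $a_1\le a<a_2$. We make its witness flat by enlarging $X_{c'}$ as above.
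The relevant entries above row $a$ are in column $c'$, and those below it are
in row~$a_2$. By Lemma~\ref{lem-splice}, the total is at most $\ell+(k-1)$.
\end{proof}

\paragraph{Patterns with two nonempty rows.}
Now let $\ell\ge3$, and let $P$ have exactly two nonempty rows $u<u'$. A column
$j$ of $P$ is \emph{upper} if $P(u,j)=1$ and \emph{lower} if $P(u',j)=1$; it
may be both or neither. The columns $2,\dotsc,\ell-1$ are \emph{interior}. A
run is \emph{inner} if it has ones on both sides. At most two runs are not
inner, and an inner run can only be critical for entries in interior columns.

\begin{lemma}\label{lem-two}
Let $P$ have $\alpha$ upper and $s$ non-upper interior columns, and let $N_0$
be the number of inner runs critical for entries of row~$u'$.
\begin{enumerate}
\item If $s=0$, then $N_0\le\alpha$. If $s\ge1$, then $N_0\le(\alpha+1)s$.
\item If $\alpha\ge1$, $s\ge2$ and $N_0=(\alpha+1)s$, then the non-upper
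interior columns are consecutive and the first of them is lower.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=1$ if $\alpha\ge1$, $s\ge2$ and the conclusion of part 2 fails, and
let $\delta=0$ otherwise. Give weight 1 to each non-upper interior column and
weight $\max\{s,1\}$ to each upper one, and then subtract $\delta$ from the
weight of the first upper interior column. All weights are positive. For
$m\in[\ell-1]$, let $\omega(m)$ be 1 plus the total weight of the columns
$2,\dotsc,m$, and put $N=\omega(\ell-1)$. Both parts of the lemma follow if
$N_0<N$.

Suppose instead that there are $N$ such runs $z_i$, and choose ones $g_i$ with
\[
g_0<z_1<g_1<\dotsb<z_N<g_N.
\]
Fix a witness showing that $z_i$ is critical for an entry $(u',j_i)$, and let
$K_i\subseteq z_i$ be its $j_i$-th column block. The rows of $P$ above $u$ are
empty, so we may assume that in each witness, $Y_u$ starts at row~$u$. Take a
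witness with the largest $Y_u$, and let $A$ be the set of columns of $M$ that
have a 1-entry in this block.

A nonempty interval of columns of $M$ \emph{fits} a column $j$ of $P$ if it
meets $A$ in case $j$ is upper, and contains a one in case $j$ is lower. There
are no intervals $I_1<\dotsb<I_\ell$ with each $I_j$ fitting $j$, because
together with the row blocks of the witness just chosen, they would give
$P\im M$.

Call $m\in[\ell-1]$ \emph{good} if there are intervals
$I_1<\dotsb<I_m<K_{\omega(m)}$ with each $I_j$ fitting~$j$. The columns to the
left of $K_1$ include $g_0$ and the first block of the witness of $z_1$, so 1
is good. Similarly, the columns to the right of $K_N$ fit $\ell$, so $\ell-1$
is not good. Let $m$ be the largest good index, and put $i=\omega(m)$ and
$j=j_i$. We will extend $I_1,\dotsc,I_m$ and reach a contradiction.

The interval from the start of $K_i$ to $g_i$ lies to the left of $K_{i+1}$. It
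fits $m+1$ if $m+1$ is not upper. It also fits $m+1$ if $j$ is upper, since
then $K_i$ meets~$A$. In both cases $m+1$ would be good. So $m+1$ is upper, $j$
is lower but not upper, and $s\ge1$.

Let $h_1<\dotsb<h_t=\ell$ list the upper columns after $j$ together with
$\ell$, and put $d_p=h_p-j$. The interval $[j,h_p)$ consists of $p-1$ upper
columns and at most $s$ non-upper interior ones. Hence $d_p\le p-1+s\le ps$.
If $\delta=1$, then even $d_p\le ps-1$. For $p\ge2$ this holds because $s\ge2$,
and for $p=1$ because $d_1=s$ would imply the conclusion of part~2. Therefore,
for $p\in[t]$,
\begin{equation}\label{eq-budget}
i+d_p\le\omega(m+p)\le N
\quad\text{if $m+1,\dotsc,m+p$ are interior and upper.}
\end{equation}
When $h_p$ is upper, let $v_p$ be the column of an image of $(u,h_p)$ in the
witness of~$z_i$. Then $v_p\in A$ and $K_i<v_1<v_2<\dotsb$. Call $p\in[t]$
\emph{late} if $i+d_p\le N$, and either $h_p$ is not upper or
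$v_p>g_{i+d_p-1}$.

\smallskip\noindent\emph{Claim. If $p\ge1$ and $1,\dotsc,p$ are all late, then
$p<t$ and $v_p<g_{i+d_p}$.}

We use induction on $p$, so we know that $g_{i+d_q-1}<v_q<g_{i+d_q}$ for $q<p$.
Modify the witness of $z_i$, keeping its row blocks and its first $j-1$ column
blocks. For $0\le d<d_p$, let the $(j+d)$-th block end at $g_{i+d}$. These
blocks realise all the 1-entries in the columns $[j,h_p)$ of~$P$. If $p=t$, let
the last block consist of all the remaining columns. If $p<t$ and
$v_p\ge g_{i+d_p}$, keep the right end of the $h_p$-th block and all the later
blocks. In both cases, the new $h_p$-th block contains $g_{i+d_p}$, and it
contains $v_p$ if $h_p$ is upper. So $P\im M$, and this contradiction proves
the claim.

\smallskip
Let $p\ge0$ be the largest integer such that $m+1,\dotsc,m+p$ are interior and
upper, and $1,\dotsc,p$ are late. By the claim, $p<t$. Starting at the first
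column of $K_i$, take consecutive intervals $I_{m+1},\dotsc,I_{m+p}$ ending at
$v_1,\dotsc,v_p$. The first of them contains $g_i$, and for $q\ge2$ the $q$-th
contains $g_{i+d_{q-1}}$. So each of them fits its column. Consider the column
$m'=m+p+1$.
\begin{itemize}
\item If $m'=\ell$, then $p\ge1$. The columns after $v_p$ include $g_{i+d_p}$,
and they include $v_t$ if $\ell$ is upper. So they fit $\ell$, which is
impossible.
\item If $m'$ is interior and not upper, then again $p\ge1$. The interval
$(v_p,g_{i+d_p}]$ fits $m'$ and lies to the left of $K_{i+d_p+1}$. By
\eqref{eq-budget}, $i+d_p+1\le\omega(m')$, so $m'$ is good.
\item If $m'$ is interior and upper, then $i+d_{p+1}\le\omega(m')\le N$ by
\eqref{eq-budget}. By the choice of $p$, the index $p+1$ is not late. So
$h_{p+1}$ is upper and $v_{p+1}\le g_{i+d_{p+1}-1}$. Take the interval that
starts just after $v_p$ (or at the start of $K_i$, if $p=0$) and ends at
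$g_{i+d_{p+1}-1}$. It fits $m'$ and lies to the left of $K_{i+d_{p+1}}$, so
$m'$ is good.
\end{itemize}
The last two cases contradict the maximality of~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
The lower bound follows from Propositions~\ref{pro-walk} and~\ref{pro-quad},
since a pattern with two nonempty rows avoids~$\cQ$. By
Proposition~\ref{pro-linear}, it remains to prove the upper bound for patterns
with exactly two nonempty rows.

Put $\lambda=\ell-2=\alpha+s$. By Lemma~\ref{lem-two}, at most
$\lfloor(\lambda+1)^2/4\rfloor$ inner runs are critical for entries of
row~$u'$. Turning $P$ and $M$ upside down gives the same bound for row~$u$. If
$\lambda$ is even, a row of a critical avoider thus has at most
$\lambda^2/2+\lambda+2=\lambda^2/2+\ell$ runs. If $\lambda=1$, it has at most
$4\le k+\ell-1$ runs.

Let $\lambda\ge3$ be odd. We must show that the bound $(\lambda+1)^2/4$ is not
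attained for both rows, as this leaves at most $(\lambda^2-1)/2+\ell$ runs.
Attaining it for row $u'$ requires $\alpha+1=s=(\lambda+1)/2$. By part 2 of
Lemma~\ref{lem-two}, there is then an interval $J$ of $(\lambda+1)/2$ non-upper
interior columns whose first element is lower. Attaining it for row $u$ gives
an interval $J'$ of $(\lambda+1)/2$ non-lower interior columns whose first
element is upper. There are only $\lambda$ interior columns, so $J$ and $J'$
intersect. Hence one of them contains the first element of the other, which is
impossible.
\end{proof}

\section{Line complexity for sets of patterns}\label{sec-sets}

\subsection{Finite sets}

A \emph{template} is a matrix $T$ whose rows and whose columns are divided into
intervals called \emph{bands}, each labelled $0$, $+$ or~$-$. A band labelled
$0$ consists of a single line and is called \emph{fixed}. The other bands, and
their lines, are \emph{moving}.

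We define the \emph{unfolding} $T^{(N)}$ as follows. Replace each moving band by
$N$ consecutive copies. Number the copies $1,\dotsc,N$ in the natural order if
the label is $+$, and in the reverse order if it is~$-$. The fixed lines and
the $i$-th copies of the moving bands form a submatrix called the $i$-th
\emph{layer}. In $T^{(N)}$, each layer equals $T$, and entries belonging to no
layer are~0. Deleting the moving lines of one layer turns $T^{(N)}$ into
$T^{(N-1)}$. This construction is a matrix analogue of the geometric grid
classes of permutations~\cite{grid}.

A \emph{pivot} of $T$ is a 0-entry lying in a fixed row and in a moving band of
columns, such that this row also has a 1-entry in this band.

\begin{thm}\label{thm-finite}
Let $\cF$ be a finite set of patterns, each with at most $d$ rows and at most
$d$ columns. The following statements are equivalent.
\begin{enumerate}
\item $\Av{\cF}$ is not row-bounded.
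\item For some pattern $P\in\cF$, of size $k\times\ell$, there is a template
$T$ with at most $3k$ rows and $3\ell$ columns, and a pivot $f$ of $T$, such
that $P\im T\Delta f$ and $T^{(2d^2)}\in\Av{\cF}$.
\item For every $n$, the class $\Av{\cF}$ has a critical $n\times n$ matrix of
row-complexity at least $\lfloor n/(3d)\rfloor$.
\end{enumerate}
In particular, it is decidable whether $\Av{\cF}$ is row-bounded.
\end{thm}
\begin{proof}
We begin with a remark. A matrix containing a pattern $P\in\cF$ has a submatrix
with at most $d^2$ rows and $d^2$ columns that still contains~$P$. To get it,
keep one image of each 1-entry of $P$, and at least one line of each block.

Clearly, 3 implies 1. Let us show that 2 implies~3. The lines of a submatrix as
in the remark come from at most $2d^2$ layers, so every unfolding of $T$
avoids~$\cF$. The $N$ copies of $f$ in $T^{(N)}$ lie in one row and are
separated by 1-entries. They are critical, because changing one of them turns a
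layer into $T\Delta f$.

The template has a moving band of rows. Otherwise, the three copies of the
column band of $f$ in $T^{(3)}$ would be identical. Contracting all the columns
from the leftmost copy of $f$ to the rightmost one would then show that
$T\Delta f\im T^{(3)}$, which is false. Consequently, $T^{(n)}$ has at least
$n$ rows and at least $n$ columns. Its first $\lfloor n/(3d)\rfloor$ layers use
at most $n$ rows and $n$ columns. Extend them to an $n\times n$ submatrix and
apply Observation~\ref{obs-fill}.

It remains to show that 1 implies~2. We use the standard extraction of an
order-indiscernible sequence. Put $N=2d^2+1$. Take a critical matrix $M$ with a
row $\rho$ that has sufficiently many runs. In the $i$-th run, except the last,
choose an entry $f_i$, and let $g_i$ be the 1-entry just after the run. By the
remark, $M$ has a submatrix $T_i$ with at most $d^2$ rows and $d^2+1$ columns
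that includes $f_i$ and $g_i$, such that $T_i\Delta f_i$ contains a pattern
from~$\cF$. By the pigeonhole principle, we may assume that this pattern is
always the same $P$, and that all the $T_i$ equal one matrix $T$, with $f_i$
and $g_i$ in the same positions $f$ and~$g$.

Let $y_i(p)$ be the row of $M$ that forms the $p$-th row of~$T_i$. By Ramsey's
theorem, we may pass to $N$ indices, renamed $1,\dotsc,N$, such that for all
$p$ and $q$, the relation ($<$, $=$ or $>$) between $y_i(p)$ and $y_j(q)$ is the
same for all $i<j$. We require the same for columns. In particular, each
sequence $(y_i(p))_i$ is constant, strictly increasing or strictly decreasing.

Call rows $p<q$ of $T$ \emph{linked} if $y_j(p)\ge y_i(q)$ for some $i$
and~$j$. Necessarily $i\neq j$. If $i<j$, then the inequality holds for all
$i<j$, so both sequences increase. Equality is excluded, since
$y_2(p)\ne y_3(p)$. Thus
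\[
y_1(p)<y_1(q)<y_2(p)<y_2(q)<\dotsb<y_N(p)<y_N(q).
\]
If $i>j$, the same holds with the indices $1,\dotsc,N$ in reverse order.

Let $p<q<q'$. If $p$ and $q'$ are linked, then by definition $q$ is linked to
both. Conversely, let $q$ be linked to both, say with increasing sequences.
Then $y_1(q')<y_2(q)<y_3(p)$, so $p$ and $q'$ are linked. Hence the rows of $T$
split into intervals, with two rows linked exactly when they share an interval.
Make these intervals the bands, labelled $0$, $+$ or $-$ according to whether
their sequences are constant, increasing or decreasing. The rows $y_i(p)$ are
then ordered exactly like the rows of~$T^{(N)}$.

Treat the columns in the same way. We obtain a submatrix of $M$ dominating
$T^{(N)}$, so $T^{(N)}$ avoids~$\cF$. The row of $f$ is fixed. The columns of
$f$ and $g$ are linked, since $g_1$ precedes~$f_2$. So $f$ is a pivot.

Finally, we shrink~$T$. Fix a partition of $T\Delta f$ realising $P$, and apply
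these operations for as long as possible:
\begin{itemize}
\item contract two adjacent lines of the same block, provided that they are
both fixed or belong to the same moving band;
\item relabel a moving band with only one line as fixed.
\end{itemize}
Each operation replaces $T^{(N)}$ by a contraction of itself, and it preserves
$P\im T\Delta f$. The entry $f$ stays a 0-entry, since $T$ avoids~$P$. So $f$
never merges with $g$, and it remains a pivot. In the end, every moving band
that meets a block has just one line in it and extends beyond it. A block
therefore has at most two moving lines, which are at its ends, and at most one
fixed line. Thus $T$ has at most $3k$ rows and $3\ell$ columns.
\end{proof}

\subsection{Hardness}

For a single pattern, row-boundedness can be tested in polynomial time by
searching for the four patterns of~$\cQ$. We now show that three patterns
suffice to make the problem hard. The following gadget is the transpose of the
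one in \cite[Proposition~4.1]{jk}. Let
\[
W=\smm{ &\bullet& & \\\bullet& &\bullet& \\ & & &\bullet}
\quad\text{and}\quad
T=\smm{ & & & &\bullet\\\bullet&\phantom{\bullet}&\bullet& & \\ & & &\bullet& }.
\]
Note that $W$ contains both $Q_1$ and~$D_3$. Make $T$ a template in which the
first row is fixed, the other two rows form a band labelled $-$, and the five
columns form a band labelled~$+$. Put $U_N=T^{(N)}$.

\begin{lemma}\label{lem-U}
The matrix $U_N$ avoids $D_4$ and~$Q_1$. Its first row has $N$ runs, each with
an entry whose change creates~$W$.
\end{lemma}
\begin{proof}
Below the first row, later layers lie higher and further right. So a copy of
$D_2$ below the first row uses the two moving rows of one layer. This
excludes~$D_4$. A column strictly between the two entries of such a copy is the
second or third column of the layer, and it has no 1-entry above them. This
excludes~$Q_1$. The required entries are the copies of the pivot $(1,2)$.
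\end{proof}

As $U_N$ avoids $D_4$, we obtain the following for all matrices $S$ and~$Z$:
\begin{equation}\label{eq-sum}
\text{in a copy of $D_3\oplus S$ in $U_N\oplus Z$, the 1-entries of $S$ have
their images in $Z$.}
\end{equation}

\begin{prop}\label{pro-hard}
Given a set $\cF$ of three patterns, it is NP-hard to decide whether $\Av{\cF}$
is row-bounded.
\end{prop}
\begin{proof}
For permutation matrices $S$ and $Z$, the relation $S\im Z$ is the usual
containment of permutations, which is NP-complete by Bose, Buss and
Lubiw~\cite{bbl}. Let $Z$ have order $n$, and put
\[
\cF=\{D_3\oplus S,\ \ D_3\oplus R_{n+1},\ \ W\oplus Z\}.
\]
We claim that $\Av{\cF}$ is row-bounded if and only if $S\im Z$.

If $S\im Z$, the third pattern contains the first and can be omitted. By
Lemma~\ref{lem-splice}, only boundedly many runs in a row of a matrix from
$\Av{\cF}$ are critical for entries of the second pattern, or for the first
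three entries of the first pattern. If a run is critical for an entry of $S$,
then a copy of $D_3$ lies above it and to its left. The run then has at most
$n$ ones to its right, because $D_3\oplus R_{n+1}$ is avoided. So $\Av{\cF}$ is
row-bounded.

If $Z$ avoids $S$, then $U_N\oplus Z$ avoids the first two patterns
by~\eqref{eq-sum}. In a copy of $W\oplus Z$, the images of $Z$ would use all
the 1-entries of the summand $Z$, again by~\eqref{eq-sum}. This would give
$Q_1\im W\im U_N$, which is false. So $U_N\oplus Z\in\Av{\cF}$, and
$r(\Av{\cF})\ge N$ for all $N$ by Lemma~\ref{lem-U} and
Observation~\ref{obs-fill}.
\end{proof}

\subsection{Infinite sets}

Ku\v{c}era~\cite{kucera} observed that some classes cannot be described by
finitely many forbidden patterns. For such classes, the gap between bounded and
linear complexity disappears. Our example is modelled on the well-known
infinite antichains of permutations built from a long oscillation with marked
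ends; see, e.g.,~\cite{sb}.

\begin{prop}\label{pro-slow}
For every nondecreasing unbounded function $h\colon\mathbb N\to\mathbb N$,
there is a class that is not row-bounded, but whose critical matrices with $n$
rows have row-complexity at most $\max\{2,h(n)\}$.
\end{prop}
\begin{proof}
For $n\ge8$, let $B_n$ be the $n\times n$ matrix whose 1-entries are the pairs
$(y,x)$ with $|x-y|\le2$, together with $(1,4)$, $(4,1)$, $(n-3,n)$ and
$(n,n-3)$. Choose $n_1\ge8$ and $n_{i+1}\ge10n_i$ so that $h(n_i)\ge i+1$.
Append $2i$ columns to $B_{n_i}$ that are empty outside the last row. If their
last row reads $0101\dotsm01$, call the result~$M_i$. If it reads $11\dotsm1$,
call the result~$M_i^+$.

We claim that $M_j^+$ avoids $B_{n_i}$ for $j\ne i$. For $j<i$, it has too few
rows, so let $j>i$. Call two 1-entries \emph{adjacent} if one is strictly above
and strictly to the right of the other. Adjacent entries have adjacent images.
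In $M_j^+$, the appended entries are adjacent to nothing, and adjacent entries
are at most 5 rows apart. The values of $x-y$ for two adjacent entries differ
by at least~2. It follows that the only quadruples of pairwise adjacent entries
are the antidiagonals of the first and the last $4\times4$ diagonal submatrix
of~$B_{n_j}$.

Writing $n=n_i$, a copy of $B_n$ in $M_j^+$ must therefore send $(1,4)$ to
row~1 and $(n-3,n)$ to row $n_j-3$. These two entries are joined in $B_n$ by
the following path of $2n-4$ adjacencies:
\[
(1,4),\ (3,1),\ (1,3),\ (4,2),\ (2,4),\ \dotsc,\ (n,n-2),\ (n-3,n).
\]
Hence $n_j-4\le5(2n_i-4)$, contrary to $n_j\ge10n_i$. This proves the claim.

Let $\cC$ consist of the matrices dominated by some $M_i$, and of the interval
minors of some $M_i^+$ that have fewer rows or fewer columns than~$M_i^+$. This
is a class. By the claim, each $M_i$ is critical for~$\cC$. It has $n_i$ rows
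and row-complexity $i+1\le h(n_i)$. Every other critical matrix is a
contraction of some~$M_i^+$. In $M_i^+$, the 1-entries of each row form an
interval, and the intervals of consecutive rows overlap. So all its
contractions have row-complexity at most~2.
\end{proof}

\section{Further directions and open problems}\label{sec-further}

\paragraph{Inserting empty lines.}
Inserting empty lines into a single pattern does not affect boundedness.
Jel\'inek and Ku\v{c}era \cite[Problem~4.7]{jk} asked whether this remains true
for sets of patterns. It does not.

\begin{prop}
Let $P=Q_1\oplus D_2$, and let $D_5^+$ arise from $D_5$ by inserting an empty
row between its last two rows. Then $\Av{\{P,D_5\}}$ is bounded, while
$\Av{\{P,D_5^+\}}$ is not row-bounded.
\end{prop}
\begin{proof}
Both $P$ and $D_5$ are symmetric, so for the first class it suffices to
consider rows. Lemmas~\ref{lem-edge} and~\ref{lem-splice} bound the number of
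critical runs for every 1-entry except the entry $(1,2)$ of~$P$. For this
entry, we argue as in \cite[Proposition~4.1]{jk}. Suppose that a run critical
for it has ones $g_1<g_2$ to its left, and take images of the other four
1-entries of $P$ in a witness. If the image of $(2,1)$ is to the right of
$g_1$, these images form $D_5$ with $(\rho,g_1)$. Otherwise, they form $P$ with
$(\rho,g_2)$. So at most two runs are critical for $(1,2)$.

The matrix $U_N\oplus D_2$ avoids $P$, because $U_N$ avoids~$Q_1$. It avoids
$D_5^+$ by~\eqref{eq-sum}, because its last two 1-entries are in adjacent rows.
By Lemma~\ref{lem-U}, its first row has $N$ runs with an entry whose change
creates~$P$.
\end{proof}

\paragraph{Open problems.}
The second condition of Theorem~\ref{thm-finite} shows that the failure of
row-boundedness for finite sets belongs to the complexity class $\Sigma_2^p$.
Proposition~\ref{pro-hard} gives only coNP-hardness.

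\begin{problem}
Is this problem $\Sigma_2^p$-complete? How hard is it for two patterns?
\end{problem}

In the row-bounded case, the proof of Theorem~\ref{thm-finite} gives only a
Ramsey-type bound, which is far above the quadratic bound of
Theorem~\ref{thm-exact}.

\begin{problem}
What is the largest finite value of $r(\Av{\cF})$ when all the patterns of
$\cF$ have at most $d$ rows and columns? Is it polynomial in~$d$?
\end{problem}

Finally, we have no characterisation of row-boundedness for infinite sets of
patterns. A template with a critical pivot whose unfoldings all lie in a class
forces linear complexity. By Proposition~\ref{pro-slow}, any such
characterisation must therefore involve obstructions of another kind.

\end{document}
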